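\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\def\Z{\mathbb Z}

\title{Finite partial cubes of girth at least 6 and minimum degree $k\geq 3$ contain the $k$-regular middle level graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partial cube is an isometric subgraph of a hypercube. We show that in a partial cube without 4-cycles, two convex cycles can share two consecutive edges only if both are hexagons. We deduce that every finite partial cube of girth at least 6 and minimum degree at least $k\geq3$ contains the middle level graph $M_{2k-1}$ as a convex subgraph. Hence the middle level graphs are the only finite regular partial cubes of girth 6, which proves a strong form of a conjecture of Marc. For infinite graphs we obtain the optimal bound in Marc's theorem on exponential growth, and we classify the vertex-transitive partial cubes of girth at least 6 that do not grow exponentially. We also identify the partial cubes whose convex cycles are all hexagons with the graphs formed by two consecutive levels of a distributive lattice.
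\end{abstract}

\section{Introduction}

Partial cubes, the graphs that have a distance-preserving embedding into a hypercube, go back to the work of Graham and Pollak \cite{GP}. They include median graphs, tope graphs of oriented matroids and Cayley graphs of Coxeter groups. An account of their theory can be found in \cite{HIK}.

Mulder \cite{Mulder} proved that a finite regular median graph is a hypercube. Regular partial cubes are much more varied, already in degree 3 \cite{tribes}, but the known variety is concentrated in girth 4. The known finite examples of larger girth are the even cycles and the \emph{middle level graphs} $M_{2k-1}$, also called doubled Odd graphs. The graph $M_{2k-1}$ is the inclusion graph of the $(k-1)$-subsets and $k$-subsets of a $(2k-1)$-set. It is $k$-regular, and $M_5$ is the Desargues graph.

Marc \cite{Marc16} explained this for girth more than 6: a partial cube of such girth with minimum degree at least 3 is infinite and grows exponentially. He located the obstacle in girth 6 in the graph $X$ obtained from $K_4$ by subdividing each edge once, and left open whether a finite partial cube of girth 6 and minimum degree at least 3 can avoid $X$ as an isometric subgraph. (For regular graphs the presence of $X$ is stated and used in \cite{Marc17}.)

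The classifications known in girth 6 need additional hypotheses. A finite partial cube of girth 6 is a middle level graph if it is distance-regular (Weichsel \cite{Weichsel}, Koolen \cite{Koolen}), if it is cubic and vertex-transitive (Marc \cite{Marc17}), or if it is regular and 2-arc-transitive (Xie, Feng and Xu \cite{XFX1}). The result closest to ours is also due to Xie, Feng and Xu \cite{XFX2}, who reach the same conclusion for regular partial cubes in which every convex cycle is a hexagon. Marc \cite{Marc17} conjectured that it holds for all finite vertex-transitive partial cubes of girth 6; see also \cite[Conjecture 4.1]{XFX2}.

Our main result, Theorem \ref{thm:main}, assumes no symmetry, no regularity and nothing about convex cycles. It says that a finite partial cube of girth at least 6 and minimum degree at least $k\geq 3$ has a convex subgraph isomorphic to $M_{2k-1}$. This contains the finite case of the theorem of \cite{Marc16}, answers the question about $X$, and proves Marc's conjecture for all finite regular partial cubes.

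We then turn to infinite graphs. Theorem \ref{thm:growth} replaces the exponential growth in \cite{Marc16} by the best possible lower bound on the size of every sphere, for every girth more than 6 and every minimum degree at least 3. Theorem \ref{thm:vt} extends Marc's conjecture to infinite graphs: an infinite vertex-transitive partial cube of girth at least 6 and degree at least 3 either grows exponentially or is one of the generalized diamond graphs studied by Eppstein \cite{Eppstein}. All these results rest on Proposition \ref{prop:nobad}, which takes over the role of the analysis of intertwining cycles in \cite{Marc16} and remains valid in the presence of $X$.

We finish this section with notation and standard facts, for which see \cite{HIK}. Graphs are simple, connected and locally finite, and may be infinite. We write $d$ for the distance, $\delta(G)$ for the minimum degree and $g(G)$ for the girth, which is infinite for a tree. A subgraph is \emph{convex} if it contains all geodesics between its vertices. The \emph{interval} $I(x,y)$ is the subgraph induced by the vertices of all $x,y$-geodesics. A graph has \emph{exponential growth} if, for some $c>0$ and $\lambda>1$, the ball of radius $r$ around a fixed vertex has at least $c\lambda^r$ vertices for all $r$.

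Let $G$ be a partial cube. For an edge $uv$, let $W_{uv}$ be the set of vertices closer to $u$ than to $v$. The edges between $W_{uv}$ and $W_{vu}$ form a $\Theta$-class, or simply a \emph{class}. We regard $G$ as an isometric subgraph of a hypercube whose coordinates are the classes. For a class $a$, we write $x+a$ for the vertex of this hypercube obtained from $x$ by changing coordinate $a$. Let $S(x,y)$ be the set of coordinates in which $x$ and $y$ differ.

A path is a geodesic if and only if its edges are in distinct classes, and a vertex $z$ of $G$ is in $I(x,y)$ if and only if $S(x,z)\subseteq S(x,y)$. The intersection of $G$ with a subcube is convex; in particular, intervals are convex. Two edges of an isometric cycle are in the same class if and only if they are antipodal. A convex cycle is the interval between any two of its antipodal vertices.

If $g(G)\geq 6$, then for distinct classes $a,b$:
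\begin{equation}\label{eq:square}
\text{if $x$ and $x+a+b$ are in $G$, then exactly one of $x+a$ and $x+b$ is in $G$.}
\end{equation}
In such a graph a \emph{hexagon}, that is, a 6-cycle, is a shortest cycle and so is isometric. Its classes therefore read $a,b,c,a,b,c$, and it is determined by any three consecutive edges. By \eqref{eq:square} it is the intersection of $G$ with a 3-cube, so it is convex. We call a convex cycle \emph{long} if its length is at least 8.

\section{Results}

We first introduce the language in which convex cycles will be studied.

\begin{defi}
Let $o$ be a vertex of a partial cube. A neighbor $x$ of a vertex $v$ is a \emph{lower neighbor} of $v$ (with respect to $o$) if $d(o,x)<d(o,v)$. Let $\Lambda(v,o)$ be the graph on the lower neighbors of $v$ in which $x$ and $y$ are adjacent if the path $xvy$ lies on a convex cycle contained in $I(v,o)$.

Two distinct convex cycles form a \emph{bad pair} if they share two consecutive edges and at least one of them is long.
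\end{defi}

The following lemma is a variant of the arguments that produce convex cycles in \cite{KS,Marc16}.

\begin{lem}\label{lem:link}
For distinct vertices $v,o$ of a partial cube, $\Lambda(v,o)$ is connected.
\end{lem}

\begin{proof}
Take a counterexample with $d(v,o)$ minimal; clearly $d(v,o)\geq2$. For a vertex $z\neq v,o$ of $I(v,o)$, the graph $\Lambda(v,z)$ is a nonempty connected subgraph of $\Lambda(v,o)$. Color $z$ by the component that contains it. If two such vertices $z,z'$ are adjacent, with $z$ closer to $v$, then $\Lambda(v,z)\subseteq\Lambda(v,z')$, so they have the same color. Hence all inner vertices of a $v,o$-geodesic have the same color, which we call the color of the geodesic. At least two colors occur.

Let $P$ and $Q$ be $v,o$-geodesics of different colors. A geodesic from an inner vertex of $P$ to an inner vertex of $Q$ stays in $I(v,o)$, so it passes through $v$ or $o$. Thus $P\cup Q$ is an isometric cycle, and $Q$ crosses the classes of $P$ in the reverse order. It follows that $Q$ is the only geodesic whose color differs from that of $P$, and vice versa. So $I(v,o)=P\cup Q$. This convex cycle gives an edge between two components of $\Lambda(v,o)$, a contradiction.
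\end{proof}

The hypothesis on bad pairs in the next lemma will be removed immediately afterwards.

\begin{lem}\label{lem:three}
Let $G$ be a partial cube with $g(G)\geq6$ and with no bad pair, and let $o\in V(G)$. If $x,y$ are distinct lower neighbors of $v$, and $z$ is a lower neighbor of $y$, then the path $xvyz$ lies on a convex cycle contained in $I(v,o)$.
\end{lem}

\begin{proof}
We use induction on $d(v,o)$. Let $D(w)$ be the set of classes of the edges from $w$ to its lower neighbors.

First consider a convex cycle $C\subseteq I(v,o)$ through $v$, with consecutive vertices $u,v,w,w',w''$. Then $u$ and $w$ are lower neighbors of $v$, and the distance to $o$ decreases along $ww'w''$. We claim that
\begin{enumerate}
\item[(a)] if $C$ is long, then each of $u,w$ has exactly one lower neighbor;
\item[(b)] if $C$ is a hexagon, then $D(u)=D(w)$.
\end{enumerate}
Suppose that $w$ has a lower neighbor $w+b\neq w'$. By induction, the path $(w+b)ww'w''$ lies on a convex cycle $C'\neq C$. There is no bad pair, so $C$ and $C'$ are hexagons. With the symmetric argument for $u$, this proves (a).

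For (b), write $u=v+a$ and $w=v+f$, and let $b$ and $C'$ be as above. The edge $w'w''$ has class $a$, so $b\neq a$ and $C'$ contains $w+b+a=u+f+b$. By \eqref{eq:square} we have $u+f\notin G$, and hence $u+b\in G$. Since $b\in S(v,o)\setminus\{a\}=S(u,o)$, we get $b\in D(u)$. The class of $ww'$ is in $D(u)$ as well, because $C$ is a hexagon. So $D(w)\subseteq D(u)$, and (b) follows by symmetry.

Now suppose that some edge of $\Lambda(v,o)$ comes from a long cycle $C$. By (a), a cycle giving an adjacent edge of $\Lambda(v,o)$ would form a bad pair with $C$. So by Lemma \ref{lem:link} the vertices $x,y$ are the only lower neighbors of $v$, and by (a) the path $xvyz$ lies on $C$.

Otherwise all edges of $\Lambda(v,o)$ come from hexagons, and $D(x)=D(y)$ by (b) and Lemma \ref{lem:link}. Write $x=v+a$, $y=v+f$ and $z=y+b$. Then $x+b\in G$. By \eqref{eq:square} we have $v+b\notin G$, so the common neighbor of $x+b$ and $z$ in $G$ is $v+a+f+b$. This completes $xvyz$ to a hexagon in $I(v,o)$.
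\end{proof}

As in \cite{Marc16}, we analyze two overlapping cycles by joining the vertices antipodal to their common part.

\begin{prop}\label{prop:nobad}
A partial cube $G$ with $g(G)\geq6$ has no bad pair. Hence the conclusion of Lemma \ref{lem:three} holds in every such graph.
\end{prop}

\begin{proof}
Suppose otherwise. Choose a bad pair whose union meets the least number of classes, and replace $G$ by its intersection with the subcube spanned by this pair. Now \emph{every bad pair of $G$ meets all classes of $G$.}

Let $C_1,C_2$ be an arbitrary bad pair, with $C_1$ long. Let $e,f$ be the classes of two common edges at a vertex $y$. Let $y_i$ be the vertex antipodal to $y$ on $C_i$, and let $A_i$ be the set of classes of $C_i$ other than $e,f$. The neighbors of $y_i$ on $C_i$ are $y_i+e$ and $y_i+f$, and
\[
S(y_1,y_2)=A_1\mathbin{\triangle}A_2 .
\]
We have $y_1\neq y_2$, since $C_i=I(y,y_i)$. Also $y_1$ and $y_2$ are not adjacent, since otherwise they would form a 4-cycle with $y_1+e$ and $y_2+e$. Let $y_1w_1w_2$ be the beginning of a $y_1,y_2$-geodesic, with $w_1=y_1+a$ and $w_2=w_1+b$. Since $w_1\notin C_1=I(y_1,y)$, the class $a$ does not occur on $C_1$.

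The interval $I_e=I(y_1,y_2+e)$ misses the class $f$, so it has no bad pair. Lemma \ref{lem:three}, applied in $I_e$ with $o=y_2+e$, gives a convex cycle $Z_e\subseteq I_e$ through the path $(y_1+e)y_1w_1w_2$. In the same way we get a convex cycle $Z_f\subseteq I(y_1,y_2+f)$ through $(y_1+f)y_1w_1w_2$. These two cycles are distinct and share two consecutive edges.

Assume that both are hexagons. Then $y_1+e+b$ and $y_1+f+b$ are in $G$. By \eqref{eq:square} we have $y_1+b\notin G$, and so $y_1+e+f+b\in G$. Thus the path $(y_1+e)y_1(y_1+f)$ lies on a hexagon with classes $e,f,b$. Together with $C_1$ it forms a bad pair that misses $a$, which is impossible. Therefore $Z_e,Z_f$ is a bad pair, and it meets all classes of $G$.

Let $R_e$ be the maximal path on $Z_e$ that starts with $y_1w_1w_2$ and has no edge of class $e$. It is a geodesic in $I(y_1,y_2)$ and it meets all classes of $Z_e$ except $e$. Define $R_f$ likewise. We claim that one of these two paths contains the other.

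If not, let $w$ be the last vertex of their common initial segment, and let $w'$ and $w^*$ be its successors on $R_e$ and $R_f$. Then $R_e$ has length at least 3, so $Z_e$ is long. With respect to $y_2+e$, the vertices $w^*$ and $w'$ are lower neighbors of $w$ in $I_e$, and the successor $w''$ of $w'$ on $Z_e$ is a lower neighbor of $w'$. By Lemma \ref{lem:three}, the path $w^*ww'w''$ lies on a convex cycle in $I_e$. This cycle forms a bad pair with $Z_e$ inside $I_e$, a contradiction.

By the symmetry between $e$ and $f$ we may assume $R_f\subseteq R_e$. Then all classes other than $e,f$ occur on $R_e$, so $A_1\cup A_2\subseteq A_1\mathbin{\triangle}A_2$. This has two consequences. First, $A_1\cap A_2=\emptyset$. As the pair $C_1,C_2$ was arbitrary, \emph{the cycles of any bad pair have exactly two classes in common.} Second, $R_e$ ends in $y_2$, so $Z_e=I_e$.

Finally, consider the half of $C_1$ that goes from $y_1$ through $y_1+e$ to $y$. Its last edge has class $f$. The other $|A_1|+1\geq3$ edges have their classes in $A_1\cup\{e\}$, so they lie in $I_e=Z_e$. Since $Z_e$ misses $f$, it is distinct from $C_1$. Thus $C_1,Z_e$ is a bad pair with at least three common classes, a contradiction.
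\end{proof}

\begin{cor}\label{cor:tools}
Let $G$ be a partial cube with $g(G)\geq6$.
\begin{enumerate}
\item[(i)] If $xuvy$ is a path and $W_{xu}\cap W_{yv}\neq\emptyset$, then $xuvy$ lies on a convex cycle.
\item[(ii)] Let $C$ be a convex cycle that shares two consecutive edges with no other convex cycle, for instance a long one, and let $o\in V(G)$. There is a vertex $c$ of $C$ with $d(o,w)=d(o,c)+d(c,w)$ for all $w\in V(C)$. If $w\in V(C)$ and $d(c,w)\geq2$, then all lower neighbors of $w$ lie on $C$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Take $o\in W_{xu}\cap W_{yv}$. By symmetry we may assume $d(o,v)<d(o,u)$. Then $x,v$ are lower neighbors of $u$, and $y$ is a lower neighbor of $v$, so Lemma \ref{lem:three} applies.

(ii) Let $v$ be a vertex of $C$ farthest from $o$. By Lemma \ref{lem:three}, its two edges on $C$ lie on a convex cycle in $I(v,o)$, and this cycle must be $C$. So the vertex $c$ antipodal to $v$ has the first property. If $d(c,w)\geq2$, there is a path $ww'w''$ on $C$ along which the distance to $o$ decreases. By Lemma \ref{lem:three}, a lower neighbor of $w$ outside $C$ would give a second convex cycle through this path.
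\end{proof}

In (ii) we call $c$ the \emph{bottom} of $C$, and the antipodal vertex its \emph{top}.

For $p,q\geq2$, let $L_{p,q}$ be the inclusion graph of the $(q-1)$-subsets and $q$-subsets of a set of size $p+q-1$. The former have degree $p$ and the latter have degree $q$. Thus $L_{k,k}=M_{2k-1}$ and $L_{2,3}\cong L_{3,2}\cong X$. The next lemma recognizes these graphs from a single edge. For regular graphs in which all paths of length 3 lie on hexagons, compare \cite{XFX1,XFX2}.

\begin{lem}\label{lem:levels}
Let $uv$ be an edge of a partial cube $G$ with $g(G)\geq6$. Let $A$ and $B$ be nonempty sets of classes of other edges at $u$ and at $v$, respectively. If the path $(u+a)uv(v+b)$ lies on a hexagon for all $a\in A$ and $b\in B$, then $uv$ lies in a convex subgraph isomorphic to $L_{|A|+1,|B|+1}$.
\end{lem}

\begin{proof}
Let $f$ be the class of $uv$. As there are no 4-cycles, $A\cap B=\emptyset$. Let $Q$ be the subcube through $u$ with coordinates $A\cup B\cup\{f\}$. Identify each vertex $w$ of $Q$ with the set $B\mathbin{\triangle}S(u,w)$, so that $u=B$ and $v=B\cup\{f\}$. The sets of sizes $|B|$ and $|B|+1$ induce a subgraph $L\cong L_{|A|+1,|B|+1}$ of $Q$. We show that $G\cap Q=L$.

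Call an edge of $L$ \emph{full} if all hexagons of $L$ through it lie in $G$. By assumption $uv$ is full. Let $a\in A$. A hexagon of $L$ through the edge $u(u+a)$ has the vertices
\[
u,\quad u+a,\quad u+a+b,\quad u+a+a'+b,\quad u+a'+b,\quad u+a'
\]
for some $b\in B$ and $a'\in (A\cup\{f\})\setminus\{a\}$. All of them except possibly the fourth lie on hexagons of $L$ through $uv$, and so belong to $G$. By \eqref{eq:square} we have $u+b\notin G$, and then \eqref{eq:square}, applied to the third and fifth vertices, puts the fourth in $G$. So all edges of $L$ at $u$ are full, and by symmetry so are those at $v$. Since $L$ is edge-transitive, the same argument applies to any full edge. As $L$ is connected, all its edges are full and $L\subseteq G$.

The graph $G\cap Q$ is convex, hence connected. If it were larger than $L$, it would contain a set of size $|B|-1$ or $|B|+2$. Every such set forms a 4-cycle with three vertices of $L$, which is impossible.
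\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Every finite partial cube $G$ with $g(G)\geq6$ and $\delta(G)\geq2$ has an edge $uv$ such that either $\deg u=\deg v=2$, or $uv$ lies in a convex subgraph isomorphic to $L_{\deg u,\deg v}$. In particular, if $\delta(G)\geq k\geq3$, then $G$ has a convex subgraph isomorphic to $M_{2k-1}$.
\end{thm}

\begin{proof}
Let $n=|V(G)|$ and $T(x)=\sum_{w}d(x,w)$. For every edge $xu$ we have the well-known identity $T(x)-T(u)=n-2|W_{xu}|$. Choose an edge $uv$ with $T(u)+T(v)$ maximal, and let $xuvy$ be any path. Maximality gives $T(x)\leq T(v)$ and $T(y)\leq T(u)$. Hence
\[
0\geq T(x)-T(u)+T(y)-T(v)=2\bigl(n-|W_{xu}|-|W_{yv}|\bigr).
\]
The vertex $u$ is in neither $W_{xu}$ nor $W_{yv}$, so these two sets intersect. By Corollary \ref{cor:tools}(i), every path $xuvy$ therefore lies on a convex cycle.

Suppose that one of $u,v$ has degree at least 3, say $v$. Given a path $xuvy$, choose a neighbor $y'\neq u,y$ of $v$. The convex cycles through $xuvy$ and $xuvy'$ are distinct and share two consecutive edges, so they are hexagons by Proposition \ref{prop:nobad}. Now Lemma \ref{lem:levels} gives the first assertion.

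If $p,q\geq k$, then the vertices of $L_{p,q}$ that contain $q-k$ prescribed elements and avoid $p-k$ other prescribed elements induce a convex copy of $L_{k,k}$. This gives the second assertion.
\end{proof}

\begin{cor}\label{cor:regular}
Let $G$ be a finite partial cube with $g(G)\geq6$.
\begin{enumerate}
\item[(i)] If $G$ is regular, then it is $K_1$, $K_2$, an even cycle, or $M_{2k-1}$ for some $k\geq3$.
\item[(ii)] If $\delta(G)\geq k\geq3$, then $G$ has at least $\binom{2k}{k}$ vertices, with equality only for $M_{2k-1}$. Moreover, $G$ contains the Desargues graph and $X$ as convex subgraphs.
\end{enumerate}
\end{cor}

\begin{proof}
A connected $k$-regular graph has no proper $k$-regular subgraph, which gives (i). For (ii), note that $M_{2k-1}$ has $\binom{2k}{k}$ vertices and contains convex copies of $L_{3,3}$ and $L_{3,2}$.
\end{proof}

We turn to infinite graphs and begin with the sharp form of the growth statement of \cite{Marc16}. The condition on $X$ below holds automatically when $\ell\geq4$.

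\begin{thm}\label{thm:growth}
Let $k,\ell\geq3$, and let $G$ be a partial cube with $\delta(G)\geq k$, $g(G)\geq2\ell$ and no convex subgraph isomorphic to $X$. For every vertex $o$ and every $n\geq0$, the number of vertices at distance $n$ from $o$ is at least the coefficient of $t^n$ in
\[
\Phi_{k,\ell}(t)=\frac{(1+t)(1+t+\dots+t^{\ell-1})}{1-(k-2)(t+t^2+\dots+t^{\ell-1})+\binom{k-1}{2}t^{\ell}} .
\]
For each $k$ and $\ell$ there is such a graph for which equality holds for all $o$ and $n$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:levels} with $|A|=1$ and $|B|=2$, two hexagons sharing two consecutive edges would give a convex $X$. With Proposition \ref{prop:nobad} this shows that two consecutive edges lie on at most one convex cycle. So Corollary \ref{cor:tools}(ii) applies to all convex cycles.

Orient the edges away from $o$, and let $\lambda(x)$ be the number of lower neighbors of $x$. If $\lambda(x)\geq2$, then $x$ is the top of a convex cycle by Lemma \ref{lem:three}, and so $\lambda(x)=2$ by Corollary \ref{cor:tools}(ii).

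Let $xy$ be an edge oriented from $x$ to $y$. Its \emph{height} on a convex cycle $C$ through it is the distance from the bottom of $C$ to $y$. Call $C$ \emph{old} for $xy$ if this height is at least 2. An old cycle contains a lower neighbor of $x$ and is determined by it, so there are at most $\lambda(x)$ old cycles. If $\lambda(x)=2$, then all heights of $xy$ are at most 2, by Corollary \ref{cor:tools}(ii). Give $xy$ the \emph{type} 1 if it has no old cycle, the type $\min(h,\ell)$ if it has exactly one old cycle and height $h$ on it, and the type $*$ if it has two old cycles.

Define $F_\sigma(n)$ for $\sigma\in\{1,\dots,\ell,*\}$ by $F_\ell(0)=\frac12$, $F_\sigma(0)=1$ for $\sigma\neq\ell$, and
\begin{align*}
F_j(n+1)&=F_{j+1}(n)+(k-2)F_2(n)\qquad(1\leq j<\ell),\\
F_\ell(n+1)&=\tfrac12(k-2)F_*(n),\\
F_*(n+1)&=2F_3(n)+(k-3)F_2(n).
\end{align*}
A simultaneous induction on $n$ gives
\begin{equation}\label{eq:mono}
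F_1(n)\geq F_2(n)\geq\dots\geq F_\ell(n)\geq0,\qquad F_2(n)\geq F_*(n)\geq 0.
\end{equation}

Let $N_n(xy)$ be the sum of $\prod_{i=0}^n\lambda(y_i)^{-1}$ over all directed paths $y_0\dots y_n$ with $y_0=y$. Thus $N_0(xy)=1/\lambda(y)$ and
\[
N_{n+1}(xy)=\frac1{\lambda(y)}\sum_{yz}N_n(yz),
\]
where $yz$ runs over the edges leaving $y$. We show by induction on $n$ that $N_n(xy)\geq F_\sigma(n)$, where $\sigma$ is the type of $xy$. We use \eqref{eq:mono} throughout.

Suppose $\lambda(y)=2$. Then $xy$ has height at least $\ell\geq3$ on a cycle with top $y$, so $\sigma=\ell$ and $N_0(xy)=F_\ell(0)$. At least $k-2$ edges leave $y$, each of type 1, 2 or $*$. Hence $N_{n+1}(xy)\geq\frac12(k-2)F_*(n)=F_\ell(n+1)$.

Suppose $\lambda(y)=1$. Then $N_0(xy)=1$, and at least $k-1$ edges leave $y$, none of type $*$. Such an edge has type more than 2 only if it follows $xy$ on a cycle that is old for $xy$, and its height on that cycle is larger by one. If $\sigma=j<\ell$, this gives $N_{n+1}(xy)\geq F_{j+1}(n)+(k-2)F_2(n)$. If $\sigma=*$, it gives $N_{n+1}(xy)\geq2F_3(n)+(k-3)F_2(n)$. If $\sigma=\ell$, it gives
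\[
N_{n+1}(xy)\geq F_\ell(n)+(k-2)F_2(n)=F_{\ell-1}(n+1)\geq F_\ell(n+1).
\]
This completes the induction.

For each vertex $w\neq o$, the products $\prod_i\lambda(y_i)^{-1}$ over all geodesics $oy_0\dots y_n$ ending in $w$ add up to 1, by induction on $d(o,w)$. So the number of vertices at distance $n+1$ from $o$ is $\sum_{oy}N_n(oy)\geq kF_1(n)$. For the series $f_\sigma=\sum_nF_\sigma(n)t^n$, the recurrences give $f_1=1+(k-1)tf_2$, $f_*=2f_2-f_1$, and then
\[
f_1=\bigl(1+(k-2)tf_2\bigr)(1+t+\dots+t^{\ell-1})-\tfrac12t^{\ell-1}\bigl(1+(k-2)tf_1\bigr).
\]
Eliminating $f_2$ yields $1+ktf_1=\Phi_{k,\ell}$, which proves the bound.

For equality, take the Cayley graph of the Coxeter group with generators $s_1,\dots,s_k$ and relations $s_i^2=(s_is_j)^\ell=1$ for $i\neq j$. We use standard facts from \cite{BB}. The graph is a $k$-regular partial cube, embedded by inversion sets. Any two reduced words of an element are connected by braid moves, so the shortest cycles are the $2\ell$-cycles that alternate two generators. No two of them share two consecutive edges, so there is no $X$. The finite standard parabolic subgroups are those of rank at most 2. By Steinberg's formula, the reciprocal of the growth series is therefore
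\[
1-\frac{kt}{1+t}+\binom k2\frac{t^\ell}{(1+t)(1+t+\dots+t^{\ell-1})}=\frac1{\Phi_{k,\ell}(t)}.\qedhere
\]
\end{proof}

For example, the least possible exponential growth rate of a partial cube with $g(G)>6$ and $\delta(G)\geq3$ is the largest real root $1.722\ldots$ of $x^4-x^3-x^2-x+1$. For $k=\ell=3$ and $n\geq1$ the bound is $3n$, and it is attained by the hexagonal tiling.

To treat infinite graphs that contain $X$, we describe the partial cubes whose convex cycles are all hexagons. Let $P$ be a poset and $J_0$ an \emph{ideal} of $P$, that is, a down-closed subset. Call an ideal $J$ \emph{admissible} if $J\mathbin{\triangle}J_0$ is finite, and define its \emph{rank} as $|J\setminus J_0|-|J_0\setminus J|$. The admissible ideals form a distributive lattice. Let $G(P,J_0)$ be the inclusion graph of the admissible ideals of ranks 0 and 1. An element is \emph{addable} to $J$ if it is minimal in $P\setminus J$, and \emph{removable} from $J$ if it is maximal in $J$.

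The order on classes in the next proof was introduced by Eppstein \cite{Eppstein}, who used it to embed partial cubes into generalized diamond graphs. Here we show that it determines the graph.

\begin{thm}\label{thm:lattice}
A graph is a partial cube all of whose convex cycles are hexagons if and only if it is isomorphic to some $G(P,J_0)$.
\end{thm}

\begin{proof}
Let $J\neq K$ be vertices of $G(P,J_0)$. If $J$ has rank 0, we can add to it a minimal element of $K\setminus J$. If it has rank 1, we can remove a maximal element of $J\setminus K$. Hence $d(J,K)=|J\mathbin{\triangle}K|$, and $G(P,J_0)$ is a partial cube. It lies in two consecutive levels of a hypercube, so it has no 4-cycles.

Follow a convex cycle $C$ from a vertex $J$ of rank 0. The first three steps add $a$, remove $b$ and add $c$, for distinct $a,b,c\in P$. Some vertex of $C$ contains $a$ but not $c$, and another contains $c$ but not $a$. So $a$ and $c$ are incomparable, and $J\cup\{c\}$ is an ideal. By convexity it lies on $C$. The two edges of class $c$ are antipodal on $C$, so $C$ is a hexagon.

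Conversely, let all convex cycles of a partial cube $G$ be hexagons. A 4-cycle would be convex, so $g(G)\geq6$. Color $G$ properly with black and white. By \cite[Lemma 2.2]{Marc16} (see also \cite{KS}), any two edges of a class are linked by a sequence of edges of that class in which consecutive edges lie on a common convex cycle. As these cycles are hexagons, the white ends of all edges of a class $a$ lie on the same side of $a$. Denote this side by $H_a$.

Let $P$ be the set of classes, with $a\leq b$ if $H_a\supseteq H_b$. For a vertex $x$, the set $J_x=\{a: x\in H_a\}$ is an ideal. Put $J_0=J_o$ for a black vertex $o$. Then $x\mapsto J_x$ embeds $G$ as an induced subgraph of the connected graph $G(P,J_0)$, and black vertices get rank 0. It remains to show that all neighbors of each $J_x$ are in the image. Exchanging the colors reverses the order, so it suffices to consider black vertices.

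Let $x$ be black and let $a$ be addable to $J_x$. Take a shortest path $x=x_0,x_1,\dots,x_n$ from $x$ to $H_a$. Its last edge has class $a$, so $x_n$ is white and $n$ is odd. Suppose $n\geq3$, and let $b\neq a$ be the class of $x_{n-3}x_{n-2}$. Since $x_{n-3}$ is black, $b\notin J_x$. By the minimality of $a$ we have $H_a\not\subseteq H_b$, which means that $W_{x_nx_{n-1}}$ meets $W_{x_{n-3}x_{n-2}}$. By Corollary \ref{cor:tools}(i), the last three edges of the path lie on a hexagon. So $x_{n-3}+a$ is a vertex of $H_a$ closer to $x$ than $x_n$, a contradiction. Hence $n=1$ and $J_x\cup\{a\}=J_{x_1}$.
\end{proof}

The \emph{generalized diamond graph} $D_k$ is the subgraph of the grid $\Z^k$ induced by the points with coordinate sum 0 or 1 \cite{Eppstein}. For $k\geq3$ it is a $k$-regular vertex-transitive partial cube of girth 6, with polynomial growth of degree $k-1$. The graph $D_3$ is the hexagonal tiling.

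\begin{thm}\label{thm:vt}
Let $G$ be a vertex-transitive partial cube of degree $k\geq3$ with $g(G)\geq6$. Then $G\cong M_{2k-1}$, or $G\cong D_k$, or $G$ has exponential growth.
\end{thm}

\begin{proof}
The finite case is covered by Corollary \ref{cor:regular}. Let $G$ be infinite and not of exponential growth. The sizes $b_r$ of balls satisfy $b_{r+s}\leq b_rb_s$, so $\lim b_r^{1/r}=\inf b_r^{1/r}=1$. Hence $Z(q)=\sum_yq^{d(x,y)}$ is finite for $0<q<1$. It does not depend on $x$, and it tends to infinity as $q\to1$. Fix a vertex $o$. As in Patterson's construction \cite{Patterson}, define probability measures on $V(G)$ by
\[
\mu_q(Y)=\frac1{Z(q)}\sum_{y\in Y}q^{d(o,y)}.
\]

For an edge $uv$, put $\sigma=\sum_{y\in W_{uv}}q^{d(u,y)}$ and $\tau=\sum_{y\in W_{vu}}q^{d(v,y)}$. Then $\sigma+q\tau=Z(q)=q\sigma+\tau$, so $\sigma=\tau=Z(q)/(1+q)$. (This expresses that vertex-transitive graphs are strongly distance-balanced \cite{KMMM}.) Replacing $u$ by $o$ changes each term of $\sigma$ by a factor between $q^{d(o,u)}$ and $q^{-d(o,u)}$. Therefore
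\begin{equation}\label{eq:half}
\lim_{q\to1}\mu_q(W_{uv})=\tfrac12\qquad\text{for every edge }uv.
\end{equation}
Call a set $Y$ \emph{null} if $\mu_q(Y)\to0$ as $q\to1$. Finite sets are null, and finitely many null sets cannot cover $V(G)$.

\begin{claim}
All convex cycles of $G$ are hexagons.
\end{claim}

Suppose that $C$ is a long convex cycle. For each vertex $w$ of $C$ choose a neighbor $w'$ outside $C$. A vertex $y$ lies in $W_{w'w}$ exactly when $w'$ is a lower neighbor of $w$ with respect to $y$. By Corollary \ref{cor:tools}(ii), each $y$ lies in at most three of these sets. So $\sum_w\mu_q(W_{w'w})\leq3$. By \eqref{eq:half} this sum tends to $|V(C)|/2\geq4$, a contradiction. This proves the claim.

\medskip
We may now identify $G$ with $G(P,J_0)$ as in the proof of Theorem \ref{thm:lattice}, with $o=J_0$. Every element of $P$ belongs to some, but not all, of the vertices. Consider the components of the comparability graph of $P$. A component not contained in $J_0$ has an element addable to $J_0$. A component contained in $J_0$ has an element removable from a fixed neighbor of $J_0$. So there are finitely many components $P_1,\dots,P_n$.

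An admissible ideal of $P$ is the same as a choice of an ideal in each $P_i$, admissible with respect to $J_0\cap P_i$. Its rank is the sum of the ranks $\rho_1,\dots,\rho_n$ of these parts. The possible ranks in each $P_i$ form an interval of $\Z$ with at least two elements.

\begin{claim}\label{cl:shift}
At least two components, say $P_1$ and $P_2$, have an order automorphism that preserves admissibility and shifts all ranks by a nonzero constant.
\end{claim}

Suppose first that $|\rho_i|\leq N$ on $V(G)$ for all $i$. Put $r=nN+1$, and let $Q$ be the finite set of classes that occur in the ball of radius $r$ around $o$. By \eqref{eq:half}, the set $H_a\mathbin{\triangle}H_b$ is null if $a,b$ are comparable, and hence whenever they lie in the same component. So there is a vertex $J$ outside this ball which, for each $i$, contains all or none of $Q\cap P_i$. Along the first $r$ edges of an $o,J$-geodesic, each $\rho_i$ is then monotone. After these edges $\sum_i|\rho_i|=r>nN$, a contradiction.

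Thus some $\rho_i$ is unbounded on $V(G)$. Since $\sum_i\rho_i\in\{0,1\}$, at least two of them are. The automorphisms of $G$ that preserve the two colors and each $P_i$ form a subgroup of finite index, which has finitely many orbits on $V(G)$. Each element $\gamma$ of this subgroup induces an order automorphism of $P_i$ that preserves admissibility and adds $\rho_i(\gamma o)$ to all ranks. If $\rho_i$ is unbounded on $V(G)$, these constants cannot all vanish. This proves the claim.

\medskip
In particular, $P_1$ and $P_2$ have admissible ideals of every integer rank. So every admissible ideal of any $P_i$ can be completed to a vertex of $G$ of either color. Since $G$ is regular, the numbers of its addable and removable elements depend only on its rank $m$. Denote them by $\alpha_i(m)$ and $\beta_i(m)$. For all possible ranks $m_1,\dots,m_n$ we have
\begin{equation}\label{eq:degree}
\sum_i\alpha_i(m_i)=k\ \text{ if }\sum_im_i=0,\qquad\qquad
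\sum_i\beta_i(m_i)=k\ \text{ if }\sum_im_i=1.
\end{equation}
By Claim \ref{cl:shift}, the functions $\alpha_1$ and $\alpha_2$ are periodic and positive.

\begin{claim}
Every $\alpha_i$ is constant.
\end{claim}

By \eqref{eq:degree} it suffices to prove this for $\alpha_1$. If $n\geq3$, fix two ranks $s,s+1$ that occur in $P_3$. Choosing $m_2$ suitably in \eqref{eq:degree}, we get $\alpha_1(m+1)-\alpha_1(m)=\alpha_3(s+1)-\alpha_3(s)$ for all $m$. Since $\alpha_1$ is periodic, it is constant.

Let $n=2$ and suppose that $\alpha_1$ is not constant. As $\alpha_1(m)+\alpha_2(-m)=k$, both functions are nonconstant and take values in $\{1,\dots,k-1\}$. When we add an element $x$ to an ideal $J$ of rank $m$ in $P_i$, the other addable elements stay addable. In addition, $\alpha_i(m+1)-\alpha_i(m)+1$ new ones appear, all above $x$. If $y\neq x$ is addable to $J$, then these elements are also new when $x$ is added to $J\cup\{y\}$. Hence
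\[
\alpha_i(m)\geq2\quad\Longrightarrow\quad\alpha_i(m+2)-\alpha_i(m+1)\geq\alpha_i(m+1)-\alpha_i(m)\geq-1 .
\]
If $\alpha_i(m+1)\geq\alpha_i(m)\geq2$, then $\alpha_i$ is nondecreasing from $m$ on, which is impossible for a nonconstant periodic function. So $\alpha_i(m)\geq2$ implies $\alpha_i(m+1)=\alpha_i(m)-1$.

If $\alpha_1(m)=1$, then $\alpha_2(-m)=k-1$. This largest possible value cannot be reached by a decrease, so $\alpha_2(-m-1)=1$ and $\alpha_1(m+1)=k-1$. Thus $\alpha_1$, and likewise $\alpha_2$, runs cyclically through $k-1,k-2,\dots,1$. Whenever $\alpha_i(s)=k-1$, an ideal of rank $s-k+1$ has $k-1$ addable elements, and adding all of them shows that $\beta_i(s)\geq k-1$. For $m$ with $\alpha_1(m)=1$, equation \eqref{eq:degree} now gives
\[
k=\beta_1(m+1)+\beta_2(-m)\geq2k-2,
\]
contrary to $k\geq3$. This proves the claim.

\medskip
Let $J$ be an admissible ideal of $P_i$, with addable elements $x_1,\dots,x_p$. By the last claim, adding an element to an admissible ideal always makes exactly one new element addable, and the new element is larger. So each $x_j$ starts a chain $x_j=x_j^0<x_j^1<\cdots$ such that $J\cup\{x_j^0,\dots,x_j^s\}$ is an ideal for every $s$. It follows that these $p$ chains are disjoint, and that elements of different chains are incomparable.

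If we add an initial segment of each chain to $J$, the next elements of the $p$ chains are addable, so no other element is. By induction, every admissible ideal containing $J$ has this form. Hence the chains cover $P_i\setminus J$.

Any two elements of $P_i$ are joined by a finite path in the comparability graph. This path avoids some admissible ideal $J$, because each of its elements does and admissible ideals are closed under intersection. The path then lies in one of the chains of $P_i\setminus J$. Therefore $P_i$ is a chain.

So $\alpha_i=1$ and $\beta_i\leq1$ for all $i$, and \eqref{eq:degree} gives $n=k$ and $\beta_i=1$. The rank is thus a bijection from the admissible ideals of $P_i$ onto $\Z$, and $(\rho_1,\dots,\rho_k)$ is an isomorphism from $G$ onto $D_k$.
\end{proof}

The hypotheses of Theorem \ref{thm:main} cannot be dropped. Hypercubes show this for the girth condition, since their convex subgraphs are hypercubes, and the graphs $D_k$ show it for finiteness. No graph larger than $M_{2k-1}$ can be forced, since $M_{2k-1}$ itself satisfies the hypotheses.

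One question is not settled by our results. Let $G$ be a partial cube with $g(G)\geq6$, $\delta(G)\geq k\geq3$ and no convex $M_{2k-1}$. It is infinite by Theorem \ref{thm:main}. Must its balls of radius $r$ have at least $cr^{k-1}$ vertices for some $c>0$, as in $D_k$? Theorems \ref{thm:growth} and \ref{thm:vt} give a positive answer when $G$ has no convex $X$ and when $G$ is vertex-transitive.

\end{document}
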